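# Codimension two cycles beyond rank one, and fine Selmer groups of supersingular elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** A supersingular elliptic curve has six two-variable $p$-adic $L$-functions over an imaginary quadratic field in which $p$ splits. For eight of the fifteen pairs, Lei and Palvannan expressed the intersection cycle through auxiliary Selmer groups. We prove a formula for all fifteen pairs. We also compute the codimension two cycle of the fine Selmer group itself, symmetrized by the standard involution, whenever that cycle is defined. Both results follow from a theorem valid in arbitrary rank. Finally, we prove that the mixed-sign Selmer groups are cotorsion for non-CM curves of conductor prime to the discriminant.

## 1. Introduction

### 1.1. Setting

Let $p$ be odd, and let $E/\mathbb Q$ have good supersingular reduction at $p$ with $a_p=0$. Let $K$ be an imaginary quadratic field in which $p=\mathfrak p\mathfrak q$ splits. Let $K_\infty/K$ be the $\mathbb Z_p^2$-extension, $\Gamma$ its Galois group, and $\Lambda=\mathbb Z_p[[\Gamma]]$.

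Write $\iota$ for the involution $\gamma\mapsto\gamma^{-1}$, and $\pi_{\rm cyc},\pi_{\rm ac}$ for the cyclotomic and anticyclotomic projections of $\Lambda$. For $v\mid p$ put $\omega_v=\gamma_v-1$, where $\gamma_v$ generates the inertia group $I_v\subset\Gamma$. For a pseudo-null module $W$ put
$$c_2(W)=\sum_{\operatorname{ht}Q=2}\operatorname{length}(W_Q)\,[Q].$$
*Coprime* means having no common irreducible factor.

We consider six Selmer groups in $H^1(K_\infty,E[p^\infty])$, all locally trivial away from $p$:

- Kim's four groups $\mathrm{Sel}^{\bullet\circ}$, with sign $\bullet$ at $\mathfrak p$ and sign $\circ$ at $\mathfrak q$ ([Ki], with the conventions of [LP]).
- Greenberg's two groups $\mathrm{Sel}^v$, for $v\in\{\mathfrak p,\mathfrak q\}$, which are trivial at $v$ and unrestricted at the other prime.

Let $\theta^I$ generate the characteristic ideal of $(\mathrm{Sel}^I)^\vee$, with $\theta^I=0$ if this module is not torsion. The main conjectures assumed in [LP] say that, up to units, the $\theta^{\bullet\circ}$ are Loeffler's $p$-adic $L$-functions and $\theta^{\mathfrak q}$ is Hida's. Then $\theta^{\mathfrak p}$ is the conjugate of Hida's function.

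Let $Y$ be the dual of the fine Selmer group. Conjecture B of Coates and Sujatha [CS] predicts that $Y$ is pseudo-null. Let $\mathcal T$ be the maximal pseudo-null submodule of $\bigoplus_vH^0(K_\infty\otimes_KK_v,E[p^\infty])^\vee$, where $v$ runs over the bad primes. Put $t=c_2(\mathcal T)$. This is the local term of [LP].

For a pair $\{I,II\}$ put $Z=(\mathrm{Sel}^I\cap\mathrm{Sel}^{II})^\vee$. Let $Z^\star$ be its companion for the Tate dual, as defined in [LP] and recalled in §5. Call the pairs $\{++,--\}$, $\{+-,-+\}$ and $\{\mathfrak p,\mathfrak q\}$ *opposite*, and the other twelve *adjacent*.

### 1.2. Previous results

Following Bleher et al. [B1], Lei and Palvannan [LP, Theorem 1] proved that if $\theta^I,\theta^{II}$ are coprime, then
$$c_2\big(\Lambda/(\theta^I,\theta^{II})\big)=c_2(Z)+c_2(Z^\star)+t.\tag{1}$$
They treat eight adjacent pairs and note that the other four are analogous. They exclude the opposite pairs, for which their auxiliary module has rank two instead of one.

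The strongest later results I know are those of Bleher et al. [B2] and Kataoka [Ka1, Ka2]. Kataoka treats signed Selmer groups over general base fields, equivariantly and with algebraic $p$-adic $L$-functions. In rank one he refines (1) to an exact sequence [Ka2, Corollary 1.2]. In higher rank, [B2, Theorem A] and [Ka2, Theorem 1.1] replace $Z$ by a quotient of an exterior power, and $Z^\star$ by the quotient of $\Lambda$ by a Fitting ideal. These results do not compute the cycles of the Selmer modules themselves. In particular, they give no formula for $Y$, which is a rank two problem.

### 1.3. New results

In §5 we normalize the six $\theta^I$ as values of a single alternating form. Then the matrix
$$\Delta=\begin{pmatrix}\theta^{++}&\dfrac{\theta^{+-}-\theta^{++}}{\omega_{\mathfrak q}}\\[2mm]\dfrac{\theta^{-+}-\theta^{++}}{\omega_{\mathfrak p}}&\dfrac{\theta^{--}-\theta^{+-}-\theta^{-+}+\theta^{++}}{\omega_{\mathfrak p}\omega_{\mathfrak q}}\end{pmatrix}$$
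has entries in $\Lambda$, and
$$\theta^{++}\theta^{--}-\theta^{+-}\theta^{-+}=\omega_{\mathfrak p}\omega_{\mathfrak q}\,\theta^{\mathfrak p}\theta^{\mathfrak q}.\tag{2}$$

**Theorem A (all pairs).** Let $\{I,II\}$ be any of the fifteen pairs. Suppose that $\theta^I,\theta^{II}$ are coprime, and put $A=\Lambda/(\theta^I,\theta^{II})$. Then $Z$ and $Z^\star$ are pseudo-null, and
$$c_2(A)=c_2(Z)+c_2(Z^\star)+t+c_2(B\cdot A^2).$$
Here $B=0$ for adjacent pairs. For $\{++,--\}$, $\{+-,-+\}$ and $\{\mathfrak p,\mathfrak q\}$ respectively, $B$ is
$$\begin{pmatrix}\omega_{\mathfrak p}\theta^{\mathfrak p}&\theta^{+-}\\-\theta^{-+}&\omega_{\mathfrak q}\theta^{\mathfrak q}\end{pmatrix},\qquad\begin{pmatrix}\omega_{\mathfrak p}\theta^{\mathfrak p}&\theta^{++}\\-\theta^{--}&-\omega_{\mathfrak q}\theta^{\mathfrak q}\end{pmatrix},\qquad\Delta .$$
Formula (1) holds if and only if all entries of $B$ lie in $(\theta^I,\theta^{II})$.

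In §7 we give a curve for which the new term is nonzero.

The next theorem computes the fine Selmer cycle from the ideals $(\theta^I)$ alone. Define the colon ideals
$$J^{\bullet*}=\big((\theta^{\bullet+},\theta^{\bullet-}):\omega_{\mathfrak q}\big),\qquad J^{*\circ}=\big((\theta^{+\circ},\theta^{-\circ}):\omega_{\mathfrak p}\big).$$

**Theorem B (the fine Selmer group).** In each of the following cases $Y$ is pseudo-null.

1. Suppose that $\theta^{\bullet+},\theta^{\bullet-}$ are coprime and $J=J^{\bullet*}$, or that $\theta^{+\circ},\theta^{-\circ}$ are coprime and $J=J^{*\circ}$. Then
$$c_2(Y)+c_2(Y^\iota)+t=c_2\Big(\frac{\Lambda}{(J,\theta^{\mathfrak p})}\Big)+c_2\Big(\frac{\Lambda}{(J,\theta^{\mathfrak q})}\Big)-c_2\Big(\frac\Lambda J\Big).$$
2. Suppose that $\theta^{\bullet\circ}$ is coprime to $\omega_{\mathfrak p}\omega_{\mathfrak q}\theta^v$. Then
$$c_2(Y)+c_2(Y^\iota)+t=c_2\Big(\frac{\Lambda}{(J^{\bullet*},\theta^v)}\Big)+c_2\Big(\frac{\Lambda}{(J^{*\circ},\theta^v)}\Big)-c_2\Big(\frac{\Lambda}{(\theta^{\bullet\circ},\theta^v)}\Big).$$

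Thus, under exactly the hypotheses of [LP, Theorem 1] for a signed pair, the analytic $p$-adic $L$-functions determine $c_2(Y)+c_2(Y^\iota)+t$.

The hypothesis that some pair is coprime can also be removed. Put
$$\sigma=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\Theta=\begin{pmatrix}\theta^{\mathfrak p}\sigma&\Delta\\-\Delta^{\rm t}&\theta^{\mathfrak q}\sigma\end{pmatrix},\qquad P=(\Lambda^4/\Theta\Lambda^4)_{\rm tors}.$$

**Theorem C (the optimal hypothesis).** The module $Y$ is pseudo-null if and only if the entries of $\Theta$ have no common irreducible factor. In that case there are exact sequences
$$0\to Y\to P\to P'\to0,\qquad0\to\mathcal T\to P'\to\operatorname{Ext}^2_\Lambda(Y^\iota,\Lambda)\to0,$$
and hence
$$c_2(Y)+c_2(Y^\iota)+t=c_2(P).$$
Moreover, $Y$ and $P$ then have the same maximal finite submodule. If the entries of $\Theta$ generate an ideal of finite index, then $Y\cong P$.

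Theorems B and C give the exact length of $Y_Q$ whenever $Q\supset\ker\pi_{\rm ac}$ or $Q$ is the kernel of a finite order character. Indeed, $\iota Q$ is then the complex conjugate of $Q$ or $Q$ itself, and $c_2(Y)$ is invariant under complex conjugation.

The groups $\mathrm{Sel}^{++}$ and $\mathrm{Sel}^{--}$ are known to be cotorsion [LP, Remark 8.5]. For mixed signs this is assumed in [LP] and [Ka2]. Its analogue over $\mathbb Z_p$-extensions is described as unknown in [KMS, §2.1]. The introduction of [LP] also asks whether the mixed functions lie in $\ker\pi_{\rm ac}$ when the root number is $-1$.

**Theorem D (mixed signs).** Suppose that $E$ has no complex multiplication and that its conductor is prime to the discriminant of $K$. Then, for either root number, $\pi_{\rm ac}(\theta^{+-})$ and $\pi_{\rm ac}(\theta^{-+})$ are nonzero. In particular, $\mathrm{Sel}^{+-}$ and $\mathrm{Sel}^{-+}$ are $\Lambda$-cotorsion.

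**Scope.** As in [Ka2], our theorems concern characteristic elements. The main conjectures are needed only to translate them into analytic terms. We prove neither those conjectures nor Conjecture B, and we do not treat equivariant coefficients. The cycle $c_2(BA^2)$ and the module $P$ use the normalized generators. Theorems B and D do not depend on the normalization.

**Method.** The use of reflexive hulls comes from [B1, LP]. The determinant form goes back to Perrin-Riou [PR] and underlies [B2, Ka2]. The new point is to contract this form in one variable. This recovers the Selmer module itself, where earlier work obtained its top exterior power.

## 2. Commutative algebra

In this section $\Lambda$ is a regular local ring of dimension at least two, and all modules are finitely generated. Write $N^*=\operatorname{Hom}(N,\Lambda)$ and $\operatorname{Ext}^iN=\operatorname{Ext}^i_\Lambda(N,\Lambda)$. If $W$ is pseudo-null, then $W^*=\operatorname{Ext}^1W=0$. Local duality at height two primes gives $c_2(\operatorname{Ext}^2W)=c_2(W)$.

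Let $N$ have a resolution
$$0\to\Lambda^a\xrightarrow{\varphi}\Lambda^{a+l}\to N\to0,\qquad l\ge1.$$
Its *determinant form* is
$$\delta(n_1,\dots,n_l)=\det(\varphi\,|\,\tilde n_1|\cdots|\tilde n_l),$$
where the $\tilde n_i$ are arbitrary lifts. This value generates the Fitting ideal of $N/\sum\Lambda n_i$. So it generates the characteristic ideal if that quotient is torsion, and it is zero otherwise.

Let $\mu:\Phi\to N$ be a map from a free module, and let $\eta$ be the pullback of $\delta$ to $\Phi$. Let $\mathfrak a(\eta)$ be the ideal generated by the values of $\eta$. Call $\eta$ *primitive* if no height one prime contains $\mathfrak a(\eta)$. Define
$$P(\eta)=\operatorname{coker}\Big(\Phi\to\big(\textstyle\bigwedge^{l-1}\Phi\big)^*,\ x\mapsto\eta(x,-)\Big)_{\rm tors}.$$
This module depends only on the form $\eta$.

**Proposition 2.1.** The form $\eta$ is primitive if and only if $\operatorname{coker}\mu$ and $\operatorname{Ext}^1N$ are pseudo-null. In that case the following hold.

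(a) There is an exact sequence $0\to\operatorname{coker}\mu\to P(\eta)\to\operatorname{Ext}^2\operatorname{Ext}^1N\to0$.

(b) If $l=1$ or $\operatorname{rank}\Phi=l+1$, then $c_2(P(\eta))=c_2(\Lambda/\mathfrak a(\eta))$.

(c) Suppose that $\Phi$ has a basis $x_1,\dots,x_l,y_1,\dots,y_l$ such that $f=\eta(x_1,\dots,x_l)$ and $g=\eta(y_1,\dots,y_l)$ are coprime. Put $A=\Lambda/(f,g)$ and $B_{ij}=\eta(x_1,\dots,x_{i-1},y_j,x_{i+1},\dots,x_l)$. Then
$$c_2(A)=c_2(P(\eta))+c_2(BA^l).$$

*Proof.* Let $\mathfrak P$ have height one. The value $\eta(u_1,\dots,u_l)$ is a unit at $\mathfrak P$ exactly when the $\mu(u_i)$ generate $N_{\mathfrak P}$. They then form a basis, because $N$ has rank $l$. By Nakayama's lemma, such $u_i$ exist if and only if $N_{\mathfrak P}$ is free and $\mu_{\mathfrak P}$ is onto. Over a discrete valuation ring, freeness is equivalent to the vanishing of $\operatorname{Ext}^1$. This proves the first assertion.

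(a) The module $W=\operatorname{Ext}^1N=\operatorname{coker}\varphi^*$ is an Auslander transpose of $N$. So there is an exact sequence [AB]
$$0\to\operatorname{Ext}^1W\to N\to N^{**}\to\operatorname{Ext}^2W\to0.$$
Its first term vanishes because $W$ is pseudo-null. It therefore suffices to prove
$$P(\eta)\cong N^{**}/\mu(\Phi).\tag{3}$$

Put $\Psi=(\bigwedge^{l-1}\Phi)^*$. Define $j:N\to\Psi$ by
$$j(n)(u_2\wedge\dots\wedge u_l)=\delta(n,\mu u_2,\dots,\mu u_l).$$
Since $\Psi$ is free, $j$ extends to $N^{**}$.

At a height one prime $\mathfrak P$, choose $u_1,\dots,u_l$ whose images form a basis of $N_{\mathfrak P}$. Evaluate $j(n)$ on the $l$ wedges that omit one $u_i$. Up to units, this gives the coordinates of $n$ in that basis. Hence $j_{\mathfrak P}$ is split injective.

It follows that $j$ embeds $N^{**}$ in the saturation $\Psi'$ of $j\mu(\Phi)$ in $\Psi$, with equality at every height one prime. A reflexive module is the intersection of its height one localizations, so $j(N^{**})=\Psi'$. Since $P(\eta)=\Psi'/j\mu(\Phi)$, this proves (3).

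For (b) and (c), localize at a height two prime $Q$. Put $R=\Lambda_Q$ and write $\ell$ for length over $R$. The reflexive module $N^{**}_Q$ is free. So $\mu$ becomes a matrix with $l$ rows, whose cokernel $P(\eta)_Q$ has finite length. Its maximal minors define a primitive form proportional to $\eta$. The ratio of the two forms is therefore a unit, and we choose the basis of $N_Q^{**}$ so that it is $1$.

(b) If $l=1$, then $P(\eta)=\Lambda/\mathfrak a(\eta)$ by definition. Suppose that $\operatorname{rank}\Phi=l+1$. The vector of signed maximal minors has coprime entries and lies in the rank one kernel of $\mu$. It therefore generates that kernel. Dualizing
$$0\to R\to R^{l+1}\to R^l\to P(\eta)_Q\to0$$
gives $\operatorname{Ext}^2_R(P(\eta)_Q,R)=R/\mathfrak a(\eta)R$. Now take lengths.

(c) If $f$ or $g$ is a unit in $R$, all three terms vanish at $Q$. So assume that $f,g$ is a regular sequence, and write $A$ for $A_Q$. Write $\mu=(\alpha\,|\,\beta)$ with $\det\alpha=f$ and $\det\beta=g$. Cramer's rule gives $B=\operatorname{adj}(\alpha)\beta$.

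We claim that $\operatorname{adj}(\alpha)$ induces an injection $A^l/\alpha A^l\to A^l$. Suppose that $\operatorname{adj}(\alpha)u=fu'+gu''$ in $R^l$. Multiplying by $\alpha$ gives $f(u-\alpha u')=g\alpha u''$. Hence $u-\alpha u'\in gR^l$, which proves the claim.

Consequently $BA^l\cong(\alpha A^l+\beta A^l)/\alpha A^l$. Both $f$ and $g$ kill $P(\eta)_Q$, so
$$\ell(BA^l)=\ell(A^l/\alpha A^l)-\ell(P(\eta)_Q).$$
Finally, $A^l/\alpha A^l$ is the cokernel of $\alpha$ on $(R/g)^l$, and $\det\alpha$ is a non-zero-divisor in the one-dimensional ring $R/g$. This cokernel has length $\ell(R/(g,\det\alpha))=\ell(A)$ by [Fu, Lemma A.2.6]. ∎

## 3. Galois cohomology

Sections 3 and 4 take place in a general setting. Let $F$ be a number field. Let $F_\infty/F$ be a $\mathbb Z_p^d$-extension containing the cyclotomic one, with group $\Gamma$. Let $\mathcal O$ be the ring of integers of a finite extension of $\mathbb Q_p$. Put $\Lambda=\mathcal O[[\Gamma]]$, with tautological character $\kappa$.

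Let $\Sigma$ be a finite set of places containing those above $p\infty$, and let $\Sigma_0$ be the set of its finite places prime to $p$. Let $T$ be a finite free $\mathcal O$-module with a continuous action of $G_\Sigma=\operatorname{Gal}(F_\Sigma/F)$. Put
$$\mathbf T=T\otimes\Lambda(\kappa^{-1}),\qquad\mathbf T^\star=\mathbf T^*(1),\qquad D=\mathbf T\otimes\Lambda^\vee,\qquad D^\star=\mathbf T^\star\otimes\Lambda^\vee.$$
Pontryagin duals carry the action $(a\phi)(x)=\phi(ax)$. Let
$$r=[F:\mathbb Q]\operatorname{rank}T-\sum_{v\mid\infty}\operatorname{rank}H^0(F_v,T).$$
We assume $r\ge1$ and the following two conditions.

- **(H1)** $H^0(F_v,D)=H^0(F_v,D^\star)=0$ for all $v\mid p$.
- **(H2)** $H^2(G_\Sigma,D)=0$ (weak Leopoldt).

Define
$$X_\Sigma=H^1(G_\Sigma,D)^\vee,\qquad H=\bigoplus_{v\mid p}H^1(F_v,D)^\vee,$$
$$U=\bigoplus_{v\in\Sigma_0}H^1(F_v,D)^\vee,\qquad\Omega=\bigoplus_{v\in\Sigma_0}H^0(F_v,D)^\vee.$$
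Let $\mathcal T$ be the maximal pseudo-null submodule of $\Omega$. Put $X=\operatorname{coker}(U\to X_\Sigma)$, and let $\lambda:H\to X$ be dual to localization.

For a submodule $L\subset H$ put $X_L=X/\lambda(L)$. This is the dual of the Selmer group whose local condition at $p$ is the annihilator of $L$. In particular $Y=X_H$ is the dual fine Selmer group. A superscript $\star$ denotes the same construction for $D^\star$.

The following is a variant of [LP, §3.3] and [Ka2, Theorem 1.3].

**Proposition 3.1.** The module $H$ is free, and $H^\star=H^*$. The module $X$ has rank $r$ and projective dimension at most one, and $X^*=H^1(G_\Sigma,\mathbf T)$. There are exact sequences
$$0\to Y^\star\to\operatorname{Ext}^1X\to\operatorname{Ext}^2\mathcal T\to0,\tag{4}$$
$$X^*\xrightarrow{\lambda^*}H^*=H^\star\xrightarrow{\lambda^\star}X^\star.\tag{5}$$
Moreover $\operatorname{Ext}^2\operatorname{Ext}^2\mathcal T\cong\mathcal T$ and $\operatorname{Ext}^3\operatorname{Ext}^2\mathcal T=0$. Given (H1), condition (H2) is equivalent to $\operatorname{rank}X\le r$.

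*Proof.* We use the following standard facts [N1, Chapter 4], for $G=G_\Sigma$ or $G=G_{F_v}$. The complex $R\Gamma(G,\mathbf T)$ is perfect, lies in degrees $0,1,2$, and commutes with base change. Its $\Lambda$-dual is $R\Gamma(G,D)^\vee$, compatibly with restriction.

*Places above $p$.* By (H1) and local duality, the residual representation has no $H^0$ or $H^2$. So $R\Gamma(F_v,\mathbf T)$ is a free module in degree one. Hence $H$ is free and $H^*=\bigoplus_{v\mid p}H^1(F_v,\mathbf T)$. Tate duality identifies this with $H^\star$.

*Places in $\Sigma_0$.* Here the decomposition group $\Gamma_v$ is isomorphic to $\mathbb Z_p$. The complex $R\Gamma(F_v,\mathbf T)$ arises by flat base change from the two-dimensional regular ring $\mathcal O[[\Gamma_v]]$. Its cohomology is torsion: after twisting $T[1/p]$ by all but finitely many characters of $\Gamma_v$, both $H^0$ and $H^2$ vanish, and the Euler characteristic is zero. In particular $H^2(F_v,D)^\vee$, being a torsion submodule of a free module, vanishes.

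Over $\mathcal O[[\Gamma_v]]$, a module modulo its maximal finite submodule has projective dimension at most one. On finite modules, $\operatorname{Ext}^2$ is a duality and the other Ext groups vanish. Base change now gives the assertions about $\mathcal T$. It also gives $\operatorname{Ext}^2\Omega=\operatorname{Ext}^2\mathcal T$ and $\operatorname{Ext}^i\Omega=0$ for $i\ge3$.

Dualize the truncation triangle $U[1]\to\bigoplus_{\Sigma_0}R\Gamma(F_v,D)^\vee\to\Omega$. We obtain $\operatorname{Ext}^iU=0$ for $i\ge2$, and an exact sequence
$$0\to\operatorname{Ext}^2\mathcal T\to\bigoplus_{v\in\Sigma_0}H^2(F_v,\mathbf T)\to\operatorname{Ext}^1U\to0.\tag{6}$$

*The global complex.* By (H1), $R\Gamma(G_\Sigma,\mathbf T)$ is represented by free modules $C^1\to C^2$. The Euler characteristic formula gives $\operatorname{rank}C^1-\operatorname{rank}C^2=r$. Dualizing gives
$$0\to H^2(G_\Sigma,D)^\vee\to(C^2)^*\to(C^1)^*\to X_\Sigma\to0.$$
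As $U$ is torsion, this proves the last assertion of the proposition. Under (H2), it also shows that $X_\Sigma$ has rank $r$ and projective dimension at most one, and that
$$X^*=X_\Sigma^*=H^1(G_\Sigma,\mathbf T),\qquad\operatorname{Ext}^1X_\Sigma=H^2(G_\Sigma,\mathbf T).$$

*Poitou–Tate duality.* By (H2) and Poitou–Tate duality, the kernel of $H\oplus U\to X_\Sigma$ is isomorphic to $H^1(G_\Sigma,\mathbf T^\star)$. This module embeds in a free module, by (H1) for $D^\star$. So it meets the torsion module $U$ trivially, and $0\to U\to X_\Sigma\to X\to0$ is exact. Hence $\operatorname{Ext}^iX=0$ for $i\ge3$, and there is an exact sequence
$$0\to\operatorname{Ext}^1X\to H^2(G_\Sigma,\mathbf T)\to\operatorname{Ext}^1U\to\operatorname{Ext}^2X\to0.$$
By functoriality, the middle map is localization followed by the surjection in (6).

The Poitou–Tate sequence for $\mathbf T$ gives (5). Since $H^0(G_\Sigma,D^\star)=0$, it also gives
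$$0\to Y^\star\to H^2(G_\Sigma,\mathbf T)\to\bigoplus_{v\in\Sigma_0}H^2(F_v,\mathbf T)\to0.$$
Comparing this with (6) yields $\operatorname{Ext}^2X=0$ and (4). ∎

## 4. The theorem in arbitrary rank

Let $\theta$ be the pullback to $H$ of the determinant form of $X$. Then $\theta(h_1,\dots,h_r)$ is a characteristic element of $X_{\langle h_1,\dots,h_r\rangle}$.

Call a pair of submodules $M\subset L$ of $H$ *admissible* if $M$ and $L/M$ are free, $H/M$ is torsion-free, and $l=r-\operatorname{rank}M\ge1$. Inserting a basis of $M$ into $\theta$ gives an alternating $l$-form $\theta_{M,L}$ on $L/M$. Put $\mathfrak a(M,L)=\mathfrak a(\theta_{M,L})$, and let $M^\perp\subset H^*=H^\star$ be the annihilator of $M$. When $X_L$ and $X^\star_{M^\perp}$ are pseudo-null, put
$$z(M,L)=c_2(X_L)+c_2(X^\star_{M^\perp})+c_2(\mathcal T)+c_2(\operatorname{Ext}^1(H/M)).$$
The last term is defined because $H/M$ is torsion-free. It vanishes if $M$ is a direct summand of $H$.

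**Theorem 4.1.** Let $(M,L)$ be admissible. Then $\theta_{M,L}$ is primitive if and only if $X_L$ and $X^\star_{M^\perp}$ are pseudo-null. In that case $X_L$ embeds in $P(\theta_{M,L})$, and the following hold.

(a) $z(M,L)=c_2(P(\theta_{M,L}))$.

(b) Let $M\subset M'\subset L'\subset L$, with $\operatorname{rank}M'=r-1$ and $\operatorname{rank}L'=r+1$. Suppose that $(M',L)$, $(M,L')$ and $(M',L')$ are admissible and that $\theta_{M',L'}$ is primitive. Then
$$z(M,L)=c_2(\Lambda/\mathfrak a(M',L))+c_2(\Lambda/\mathfrak a(M,L'))-c_2(\Lambda/\mathfrak a(M',L')).$$

(c) Suppose that $L/M=L_I/M\oplus L_{II}/M$ with both summands of rank $l$. Suppose that the characteristic elements $f,g$ of $X_{L_I},X_{L_{II}}$ are coprime. With $A=\Lambda/(f,g)$ and $B$ as in Proposition 2.1(c),
$$c_2(A)=z(M,L)+c_2(BA^l).$$

The hypotheses of (b), and those of (c), each imply that $\theta_{M,L}$ is primitive.

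*Proof.* Put $C=\operatorname{coker}(X^*\to M^*)$. The map $H^*\to M^*$ has kernel $M^\perp$ and cokernel $\operatorname{Ext}^1(H/M)$. By (5),
$$H^*/(M^\perp+\lambda^*X^*)\cong\lambda^\star(H^\star)/\lambda^\star(M^\perp).$$
Therefore there is an exact sequence
$$0\to\ker(X^\star_{M^\perp}\to Y^\star)\to C\to\operatorname{Ext}^1(H/M)\to0.\tag{7}$$

Suppose that $\lambda|_M$ is not injective. Then $\theta_{M,L}=0$, and $C$ has positive rank. By (7), so does $X^\star_{M^\perp}$. Both sides of the asserted equivalence fail.

Suppose that $\lambda|_M$ is injective. Then $X_M$ has rank $l$ and projective dimension at most one. Its determinant form pulls back to $\theta_{M,L}$ along the map $L/M\to X_M$, whose cokernel is $X_L$. There is an exact sequence
$$0\to C\to\operatorname{Ext}^1X_M\to\operatorname{Ext}^1X\to0.$$
Together with (4) and (7), this shows that $\operatorname{Ext}^1X_M$ is pseudo-null exactly when $X^\star_{M^\perp}$ is. In that case
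$$c_2(\operatorname{Ext}^1X_M)=c_2(X^\star_{M^\perp})+c_2(\mathcal T)+c_2(\operatorname{Ext}^1(H/M)).$$
Proposition 2.1, applied to $L/M\to X_M$, now gives the equivalence, the embedding, (a) and (c). In (c) the form is primitive because it takes two coprime values.

In (b), the modules $X_L$ and $X^\star_{M^\perp}$ are quotients of the pseudo-null modules $X_{L'}$ and $X^\star_{M'^\perp}$. So all four forms are primitive. The cycle $z(M,L)$ is a function of $M$ plus a function of $L$. Hence
$$z(M,L)=z(M',L)+z(M,L')-z(M',L').$$
Part (a) and Proposition 2.1(b) compute each term on the right. ∎

For $l=1$ and $M$ a direct summand, part (c) is the formula of [LP].

## 5. Proofs of Theorems A, B and C

Take $F=K$, $F_\infty=K_\infty$ and $T=T_pE$. Then $r=2$, and $H=H_{\mathfrak p}\oplus H_{\mathfrak q}$ with summands of rank two. Shapiro's lemma identifies our modules with those of [LP]. The Weil pairing gives $Y^\star\cong Y^\iota$.

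Let $\mathrm{Loc}_v^\pm\subset H^1(K_v,D)$ be the signed local conditions, and let $H_v^\pm\subset H_v$ be their annihilators. We use the following results, which rest on work of Kobayashi and Kim.

1. $E[p]$ is irreducible over $\mathbb Q_p$, so (H1) holds [LP, Proposition 7.1].
2. $(\mathrm{Loc}_v^\pm)^\vee$ is free of rank one [LP, Proposition 7.3]. Hence $H_v^\pm$ is a rank one direct summand of $H_v$.
3. $\mathrm{Loc}_v^+\cap\mathrm{Loc}_v^-=\hat E(K_\infty^{I_v}\otimes_KK_v)\otimes\mathbb Q_p/\mathbb Z_p$ [LP, Proposition 7.10].
4. $(\mathrm{Sel}^{++})^\vee$ is torsion [LP, Remark 8.5]. Hence $\operatorname{rank}X\le2$, and (H2) holds.

The procyclic group $I_v$ maps isomorphically onto the Galois group of the cyclotomic $\mathbb Z_p$-extension. So it is a direct summand of $\Gamma$, and $\omega_v$ is a prime element of $\Lambda$.

**Lemma 5.1.** There is a basis $e_v^+,f_v$ of $H_v$ such that $e_v^+$ generates $H_v^+$ and $e_v^-:=e_v^++\omega_vf_v$ generates $H_v^-$.

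*Proof.* Extend a generator $e_v^+$ of $H_v^+$ to a basis $e_v^+,f$. Let $ae_v^++bf$ generate $H_v^-$. Then $\Lambda/(b)$ is dual to the module in fact 3, which is killed by $\omega_v$.

That module is faithful over $\Lambda/(\omega_v)$. Indeed, let $K'$ be a finite layer of $K_\infty^{I_v}/K$. The logarithm and the normal basis theorem give
$$\hat E(K'\otimes K_v)\otimes\mathbb Q_p\cong\mathbb Q_p[\operatorname{Gal}(K'/K)].$$
Also, $\hat E(K'\otimes K_v)\otimes\mathbb Q_p/\mathbb Z_p$ injects into the limit, because the tower has no $p$-torsion points.

Thus $(b)=(\omega_v)$. Since $H_v^-$ is a direct summand, $a$ is a unit. Now rescale the generator of $H_v^-$ and the element $f$. ∎

The six dual Selmer groups are the modules $X_{L^I}$, where $L^{\bullet\circ}=H_{\mathfrak p}^\bullet\oplus H_{\mathfrak q}^\circ$ and $L^v=H_v$. We normalize their characteristic elements by
$$\theta^{\bullet\circ}=\theta(e_{\mathfrak p}^\bullet,e_{\mathfrak q}^\circ),\qquad\theta^v=\theta(e_v^+,f_v)=\theta(e_v^-,f_v).$$
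Then $\theta(e_v^+,e_v^-)=\omega_v\theta^v$. The matrix of $\theta$ in the basis $e_{\mathfrak p}^+,f_{\mathfrak p},e_{\mathfrak q}^+,f_{\mathfrak q}$ is $\Theta$. Since $\theta$ is pulled back from a module of rank two, its Pfaffian vanishes. This says that $\det\Delta=\theta^{\mathfrak p}\theta^{\mathfrak q}$, which is (2).

**Proof of Theorem A.** Put $M=L^I\cap L^{II}$ and $L=L^I+L^{II}$. The modules of [LP] are, by their definition,
$$Z=X_L,\qquad Z^\star=X^\star_{M^\perp}.$$
By Lemma 5.1, $M$ is a direct summand of $H$ and $(M,L)$ is admissible. Apply Theorem 4.1(c).

For an adjacent pair we have $l=1$. The only entry of the matrix is then $\theta^{II}$, up to a unit, and this is zero in $A$.

For an opposite pair we have $M=0$ and $l=2$. Up to swapping the rows and changing the sign of one of them, the matrix of Proposition 2.1(c) is $(\theta(x_i,y_j))$. Take $(x_1,x_2;y_1,y_2)$ to be, respectively,
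$$(e_{\mathfrak p}^+,e_{\mathfrak q}^+;e_{\mathfrak p}^-,e_{\mathfrak q}^-),\qquad(e_{\mathfrak p}^+,e_{\mathfrak q}^-;e_{\mathfrak p}^-,e_{\mathfrak q}^+),\qquad(e_{\mathfrak p}^+,f_{\mathfrak p};e_{\mathfrak q}^+,f_{\mathfrak q}).$$
This gives the three stated matrices.

All associated primes of the complete intersection $A$ have height two. So $c_2(BA^2)=0$ if and only if $BA^2=0$. ∎

**Proof of Theorem B.** Put $a=\theta^{\bullet+}$ and $b=\theta(e_{\mathfrak p}^\bullet,f_{\mathfrak q})$, so that $\theta^{\bullet-}=a+\omega_{\mathfrak q}b$. The prime $\omega_{\mathfrak q}$ divides both or neither of $\theta^{\bullet+},\theta^{\bullet-}$. If it divides neither, then
$$J^{\bullet*}=\big((a,\omega_{\mathfrak q}b):\omega_{\mathfrak q}\big)=(a,b)=\theta(e_{\mathfrak p}^\bullet,H_{\mathfrak q}).$$
Likewise $J^{*\circ}=\theta(H_{\mathfrak p},e_{\mathfrak q}^\circ)$ if $\omega_{\mathfrak p}\nmid\theta^{\pm\circ}$. The hypotheses of the theorem guarantee these descriptions of the colon ideals that occur.

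We apply Theorem 4.1(b) with $(M,L)=(0,H)$, for which $z(0,H)=c_2(Y)+c_2(Y^\iota)+t$.

For part 1 with $J=J^{\bullet*}$, take $M'=H_{\mathfrak p}^\bullet$ and $L'=H_{\mathfrak p}^\bullet\oplus H_{\mathfrak q}$. Then
$$\mathfrak a(M',L')=J,\qquad\mathfrak a(M',H)=(J,\theta^{\mathfrak p}),\qquad\mathfrak a(0,L')=(J,\theta^{\mathfrak q}).$$

For part 2 with $v=\mathfrak q$, take $M'=H_{\mathfrak q}^\circ$ and the same $L'$. Then
$$\mathfrak a(M',L')=(\theta^{\bullet\circ},\theta^{\mathfrak q}),\qquad\mathfrak a(M',H)=(J^{*\circ},\theta^{\mathfrak q}),\qquad\mathfrak a(0,L')=(J^{\bullet*},\theta^{\mathfrak q}).$$

In both cases $\mathfrak a(M',L')$ contains two coprime elements, so Theorem 4.1(b) applies. The remaining cases follow by exchanging $\mathfrak p$ and $\mathfrak q$. ∎

**Proof of Theorem C.** The equivalence is Theorem 4.1 for $(0,H)$. Since $P=P(\theta)$, Proposition 2.1(a) gives the first sequence, with
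$$P'=\operatorname{Ext}^2\operatorname{Ext}^1X=X^{**}/X.$$
Applying Ext to (4) gives the second sequence. Here we use $\operatorname{Ext}^1Y^\star=0$ and the properties of $\mathcal T$ in Proposition 3.1.

The ring $\Lambda$ has dimension three, so $X$ has depth at least two. As $X^{**}$ is torsion-free, $X^{**}/X$ has no nonzero finite submodule. Hence every finite submodule of $P$ lies in $Y$.

At any prime not containing $\mathfrak a(\theta)$, the module $X$ is free and $\lambda$ is onto. So $P$ vanishes there, by (3). If $\mathfrak a(\theta)$ has finite index, then $P$ is therefore finite, and $Y=P$. ∎

**Remark 5.2.** The matrix $\Theta$ can be recovered without a main conjecture. Let $z_1,z_2\in H^1(G_\Sigma,\mathbf T)=X^*$ be linearly independent. Since $X$ has rank two, the form $\operatorname{loc}_pz_1\wedge\operatorname{loc}_pz_2$ on $H$ is a nonzero scalar multiple of $\theta$. If $Y$ is pseudo-null, dividing its matrix by the greatest common divisor of the entries gives $\Theta$, up to one unit.

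## 6. Proof of Theorem D

Let $\chi$ be a finite order anticyclotomic character of $\Gamma$, of conductor $p^m$ with $m\ge2$. Put $V_\chi=\mathbf T\otimes_{\Lambda,\chi}\overline{\mathbb Q}_p$. Write $c_{\mathfrak p},c_{\mathfrak q}$ for the localizations of a class $c\in H^1(G_\Sigma,V_\chi)$. We need three observations.

**(i) Specialization.** For $v\in\Sigma_0$ the complex $R\Gamma(K_v,V_\chi)$ is acyclic. Indeed, $E$ has finite torsion over local fields, so $H^0$ and $H^2$ vanish, and the Euler characteristic is zero. Hence $U$ vanishes at the prime $\ker\chi$.

Base change now identifies $H^1(G_\Sigma,V_\chi)$ with the linear dual of $X\otimes_\chi\overline{\mathbb Q}_p$. In particular its dimension is at least two. For $v\mid p$, the plane $H^1(K_v,V_\chi)$ is dual to $H_v\otimes_\chi\overline{\mathbb Q}_p$. So $\chi(\theta^I)\ne0$ if and only if no nonzero global class has its localization annihilated by $L^I$.

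**(ii) Signs.** There is a sign $\varepsilon$, alternating with $m$, such that for both $v\mid p$ the annihilator of $H_v^\varepsilon$ is the Bloch–Kato line $H^1_f(K_v,V_\chi)$.

To see this at $\mathfrak p$, recall the definition in [LP, §6.1]. A local point at ray class level $\mathfrak p^m\mathfrak q^n$ lies in a signed subgroup if its trace to level $\mathfrak p^{j+1}\mathfrak q^n$ is defined at level $\mathfrak p^j\mathfrak q^n$, for all $j<m$ of a prescribed parity. Since $\chi$ has exact conductor $p^m$, the line $H^1_f(K_{\mathfrak p},V_\chi)$ comes from points whose trace to level $\mathfrak p^{m-1}\mathfrak q^m$ is zero. These points satisfy the condition for the parity that excludes $j=m-1$. So $H^1_f$ lies in the annihilator of $H_{\mathfrak p}^\varepsilon$, and both are lines. The same argument applies at $\mathfrak q$.

**(iii) A symmetric form.** The representation $\operatorname{Ind}_K^{\mathbb Q}\chi^{-1}$ is orthogonal, so $\operatorname{Ind}_K^{\mathbb Q}V_\chi$ is symplectically self-dual. As is standard in Selmer parity arguments, the cup product then gives a nondegenerate *symmetric* form on
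$$H^1(K_{\mathfrak p},V_\chi)\oplus H^1(K_{\mathfrak q},V_\chi).$$
Each summand is isotropic, and the two lines $H^1_f$ are orthogonal. By global reciprocity, the image of $H^1(G_\Sigma,V_\chi)$ is isotropic.

**Lemma 6.1.** With $\varepsilon$ as in (ii), the following hold.

(a) $\chi(\theta^{\varepsilon\varepsilon})\ne0$ if and only if $H^1_f(K,V_\chi)=0$.

(b) If $H^1_f(K,V_\chi)=0$, then $\chi(\theta^{\mathfrak p})=\chi(\theta^{\mathfrak q})=0$.

(c) If $H^1_f(K,V_\chi)$ is one-dimensional and comes from global points, then $\chi(\theta^{\mathfrak p}\theta^{\mathfrak q})\ne0$.

*Proof.* Part (a) follows from (i) and (ii).

(b) Suppose that $\chi(\theta^{\mathfrak p})\ne0$. By (i), the map $c\mapsto c_{\mathfrak p}$ is injective, hence bijective. Choose $c$ such that $c_{\mathfrak p}$ spans $H^1_f$. Isotropy gives $2\langle c_{\mathfrak p},c_{\mathfrak q}\rangle=0$, so $c_{\mathfrak q}\in H^1_f$. Then $c$ is a nonzero Selmer class, a contradiction. The argument for $\mathfrak q$ is the same.

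(c) Let $y$ span the Selmer group, and let $K_\chi$ be the field cut out by $\chi$. The rational representation $\mathbb Q(\chi)$ of $\operatorname{Gal}(K_\chi/K)$ occurs exactly once in $E(K_\chi)\otimes\mathbb Q$. It stays irreducible over $\mathbb Q_p$, because $\chi$ has $p$-power order. A non-torsion point is locally non-torsion. So for each $v\mid p$, localization above $v$ is nonzero on this irreducible representation, and hence injective. Thus $y_{\mathfrak p}$ and $y_{\mathfrak q}$ are both nonzero.

Now suppose that $c_{\mathfrak p}=0$. Pairing $c$ with $y$ gives $\langle c_{\mathfrak q},y_{\mathfrak p}\rangle=0$, so $c_{\mathfrak q}\in H^1_f$. Then $c$ is a multiple of $y$, and $c_{\mathfrak p}=0$ forces $c=0$. By (i), $\chi(\theta^{\mathfrak p})\ne0$. The same holds for $\mathfrak q$. ∎

**Proof of Theorem D.** Write the root number of $E/K$ as $(-1)^e$, with $e\in\{0,1\}$. Under the hypotheses of the theorem, two results are known.

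- For every sufficiently large $m$, there is an anticyclotomic character $\chi$ of $\Gamma$ of conductor $p^m$ with $\operatorname{ord}_{s=1}L(E/K,\chi,s)=e$. This is [CV, Theorems 1.4 and 1.5], with trivial tame character.
- For such $\chi$, the space $H^1_f(K,V_\chi)$ has dimension $e$ and comes from global points. For $e=0$ this is [N3, Theorem A], applied to a non-CM curve. For $e=1$ it follows from the Gross–Zagier formula [YZZ] and [N2, Theorem 3.2].

Suppose that $e=1$, and take one such $\chi$. Lemma 6.1 gives $\chi(\theta^{++}\theta^{--})=0$ and $\chi(\theta^{\mathfrak p}\theta^{\mathfrak q})\ne0$. Also $\chi(\omega_{\mathfrak p}\omega_{\mathfrak q})\ne0$, since $\chi$ is ramified at both primes. By (2), $\chi(\theta^{+-}\theta^{-+})\ne0$.

Suppose that $e=0$. Applying Lemma 6.1(a) for both parities of $m$ shows that $\pi_{\rm ac}(\theta^{++}\theta^{--})\ne0$. This power series has finitely many zeros, so one of our characters satisfies $\chi(\theta^{++}\theta^{--})\ne0$. By Lemma 6.1(b) and (2),
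$$\chi(\theta^{+-}\theta^{-+})=\chi(\theta^{++}\theta^{--})\ne0.\qquad∎$$

## 7. The correction term can be nonzero

Take $E=32A$, $K=\mathbb Q(\sqrt{-107})$ and $p=3$. The prime $3$ splits in $K$, and $K$ has class number $3$. We use the following computed data from [LP, §8.4].

- The two signed $p$-adic $L$-functions of $E$ are units.
- Those of the twist of $E$ by $K$ have $\mu$-invariant zero. The plus function has two roots, both of valuation $1$. The minus function has two roots of valuation $1/2$ and four of valuation $1/4$.

The cyclotomic main conjectures hold for both curves [PoR].

For $h\in\Lambda$, let $\deg h$ be the order of vanishing of $\pi_{\rm cyc}(h)$ modulo $3$. It is additive, and it is zero exactly on units. By [LP, Proposition 8.4], $\pi_{\rm cyc}(\theta^{\bullet\circ})$ is a unit multiple of $\vartheta_E^\bullet\vartheta_{E_K}^\circ+\vartheta_E^\circ\vartheta_{E_K}^\bullet$. Here the $\vartheta$ are suitable cyclotomic characteristic elements for $E$ and its twist $E_K$. Hence
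$$\deg\theta^{++}=\deg\theta^{+-}=\deg\theta^{-+}=2,\qquad\deg\theta^{--}=6.$$
Moreover, $\theta^{++}$ and $\theta^{--}$ are coprime, and both have constant term of valuation $2$.

**Proposition 7.1.** In this example, formula (1) fails for the pair $\{++,--\}$.

*Proof.* Let $s$ generate $\ker\pi_{\rm ac}$. The element $\theta^{++}\theta^{--}$ has nonzero constant term, so it vanishes at only finitely many anticyclotomic characters. By Lemma 6.1(a) and (b), $s$ divides both $\theta^{\mathfrak p}$ and $\theta^{\mathfrak q}$. Since $\deg\omega_v=1$, relation (2) gives $\deg\theta^{\mathfrak p}+\deg\theta^{\mathfrak q}=2$. So both elements are unit multiples of $s$, and $\deg s=1$.

Suppose that (1) holds. By Theorem A, the elements $\omega_{\mathfrak p}s$ and $\omega_{\mathfrak q}s$ lie in $(\theta^{++},\theta^{--})$. Write $\omega_{\mathfrak p}s=a\theta^{++}+b\theta^{--}$. Comparing degrees shows that $a$ is a unit. Hence $\omega_{\mathfrak q}s\in(\omega_{\mathfrak p}s,\theta^{--})$. As the prime $s$ does not divide $\theta^{--}$, we get $\omega_{\mathfrak q}\in(\omega_{\mathfrak p},\theta^{--})$.

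Now work in $\Lambda/(\omega_{\mathfrak p})=\mathbb Z_3[[x]]$. The group $\Gamma/I_{\mathfrak p}I_{\mathfrak q}$ is a quotient of the class group, so $\omega_{\mathfrak q}$ divides $(1+x)^3-1$. Hence $\theta^{--}$ divides $(1+x)^3-1$ as well. Its constant term is nonzero, so it divides $x^2+3x+3$. This is impossible, because its constant term has valuation $2$. ∎

## References

[AB] M. Auslander, M. Bridger, *Stable module theory*, Mem. Amer. Math. Soc. 94 (1969).

[B1] F. Bleher, T. Chinburg, R. Greenberg, M. Kakde, G. Pappas, R. Sharifi, M. Taylor, *Higher Chern classes in Iwasawa theory*, Amer. J. Math. 142 (2020); arXiv:1512.00273.

[B2] F. Bleher, T. Chinburg, R. Greenberg, M. Kakde, R. Sharifi, M. Taylor, *Exterior powers in Iwasawa theory*, J. Eur. Math. Soc. 24 (2022); arXiv:1903.08834.

[CS] J. Coates, R. Sujatha, *Fine Selmer groups of elliptic curves over $p$-adic Lie extensions*, Math. Ann. 331 (2005).

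[CV] C. Cornut, V. Vatsal, *Nontriviality of Rankin–Selberg $L$-functions and CM points*, in *$L$-functions and Galois representations*, LMS Lecture Note Ser. 320 (2007).

[Fu] W. Fulton, *Intersection theory*, 2nd ed., Springer (1998).

[Ka1] T. Kataoka, *Higher codimension behavior in equivariant Iwasawa theory for CM-fields*, arXiv:2103.13707.

[Ka2] T. Kataoka, *Higher codimension Iwasawa theory for elliptic curves with supersingular reduction*, arXiv:2206.02352.

[Ki] B. D. Kim, *Signed-Selmer groups over the $\mathbb Z_p^2$-extension of an imaginary quadratic field*, Canad. J. Math. 66 (2014).

[KMS] S. Kleine, A. Matar, R. Sujatha, *On the $\mathfrak M_H(G)$-property for Selmer groups at supersingular reduction*, arXiv:2601.08612.

[LP] A. Lei, B. Palvannan, *Codimension two cycles in Iwasawa theory and elliptic curves with supersingular reduction*, Forum Math. Sigma 7 (2019); arXiv:1806.07214.

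[N1] J. Nekovář, *Selmer complexes*, Astérisque 310 (2006).

[N2] J. Nekovář, *The Euler system method for CM points on Shimura curves*, in *$L$-functions and Galois representations*, LMS Lecture Note Ser. 320 (2007).

[N3] J. Nekovář, *Level raising and anticyclotomic Selmer groups for Hilbert modular forms of weight two*, Canad. J. Math. 64 (2012).

[PR] B. Perrin-Riou, *Fonctions $L$ $p$-adiques des représentations $p$-adiques*, Astérisque 229 (1995).

[PoR] R. Pollack, K. Rubin, *The main conjecture for CM elliptic curves at supersingular primes*, Ann. of Math. 159 (2004).

[YZZ] X. Yuan, S.-W. Zhang, W. Zhang, *The Gross–Zagier formula on Shimura curves*, Ann. of Math. Studies 184 (2013).
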